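\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xcolor,enumitem}
\usepackage[colorlinks=true,allcolors=blue!45!black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\operatorname{Lip}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\title[Lipschitz regularity of stationary solutions]{A short proof of Lipschitz regularity for H\"older continuous stationary solutions of the one-phase problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

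\begin{abstract}
Restrepo recently proved that a nonnegative H\"older continuous function which is harmonic where positive, and stationary for the one-phase energy under inner variations, is locally Lipschitz. We give a short, self-contained proof of this theorem, with the same estimate and the same generalized phase. It consists of Weiss's monotonicity formula and two blow-ups, whose limits are identified by one-line computations. It uses no frequency function, dimension reduction, classification of planar solutions or viscosity argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ be open. This note concerns pairs $(u,\chi)$ for which the energy
\begin{equation}\label{eq energy}
 \int_\Om(|\nabla u|^2+\chi)\,dx
\end{equation}
is stationary under deformations of the domain. The model case $\chi=\one_{\{u>0\}}$ is the one-phase problem of Alt and Caffarelli \cite{AC}. Kriventsov and Weiss \cite{KW} developed a structure theory for such pairs, and included Lipschitz continuity of $u$ in their definition of a solution. In the plane, and for $\chi=\one_{\{u\neq0\}}$, De Philippis, Hirsch and Nahon \cite[Corollary 7]{DHN} derived Lipschitz continuity from stationarity alone. In every dimension, Restrepo \cite[Theorem 1.1]{R} showed that it is enough to start from H\"older continuity. Our purpose is to give a simpler proof of that result.

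\begin{theorem}[Restrepo]\label{thm main}
Let $n\geq2$ and $0<\alpha<1$. Assume that $u:\Om\to[0,\infty)$ and $\chi:\Om\to[0,1]$ have the following properties:
\begin{enumerate}[label=(\roman*)]
\item $u\in H^1_\loc(\Om)\cap C^\alpha_\loc(\Om)$, and $\Delta u=0$ in $\{u>0\}$;
\item $\chi$ is measurable, and $\chi\geq\one_{\{u>0\}}$ a.e.;
\item all $T\in\Lip_c(\Om;\R^n)$ satisfy
\begin{equation}\label{eq stat}
 \int_\Om\left[(|\nabla u|^2+\chi)\diver T-2\nabla u\cdot DT\nabla u\right]dx=0.
\end{equation}
\end{enumerate}
Then $u\in\Lip_\loc(\Om)$, and there is $C=C(n)$ such that, whenever $B_{2R}(x_0)\subset\subset\Om$,
\begin{equation}\label{eq main}
 \|\nabla u\|_{L^\infty(B_R(x_0))}
 \leq C\left(1+\frac{\|u\|_{L^\infty(B_{2R}(x_0))}}R\right).
\end{equation}
\end{theorem}

The proof in \cite{R}, which is the only one we know of, has two stages. The first shows that the Weiss energy is nonnegative at free boundary points. Following \cite{NRS}, it uses Almgren's frequency, uniform H\"older estimates, tangent functions, dimension reduction and a classification of homogeneous solutions in the plane, together with a second frequency adapted to $\chi$. The second stage uses the classification again to bound the linear rescalings at each free boundary point. It then proves that $\chi$ has a density there, and treats full density by monotonicity and smaller density by a viscosity inequality and a barrier.

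We keep the division into two stages, but shorten each to a single blow-up. Only textbook facts about harmonic functions and Sobolev spaces are used without proof.

\subsection{On the role of the assumptions}
H\"older continuity is needed only to know that a certain critical exponent is positive. We make no claim about solutions that are merely continuous. The inequality $\chi\geq\one_{\{u>0\}}$ is used once, in \eqref{eq full}.

\subsection{Proof strategy}
In the first stage we rescale $u$ according to its \emph{best} H\"older exponent $\gamma$. If $\gamma<1$, the centers and scales can be chosen so that the limit is bounded by $2|x-\zeta|^\gamma$ for every $x$ and every limiting zero $\zeta$. Weiss's formula makes the limit homogeneous about all these points at once, so no induction on the dimension is needed. It follows that $|x|^\gamma$ is harmonic in some $\R^m\setminus\{0\}$, which is false. The choice of scales is a variant of the P\'olya peaks of function theory \cite{DS}. That a global H\"older bound forces homogeneity about every zero is an idea of Noris, Tavares, Terracini and Verzini \cite{NTTV}; see also \cite[Corollary 2.12]{TVZ}. Those works obtain it from Almgren's formula.

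In the second stage we examine only the zero $z$ nearest to a given point $y$, as is customary for Lipschitz bounds \cite{AC,CS}. The gain comes from making this restriction \emph{before} any blow-up. Every blow-up at $z$ is harmonic in a half-space, and Green's formula alone shows that it is $ax_n^++bx_n^-$. If $|\nabla u(y)|$ is large, stationarity forces $a,b>0$, so the phase has full density at $z$. Points of smaller density therefore never have to be considered, and we need not know beforehand that the linear rescalings are bounded.

Several ingredients are retained from \cite{R}. These are the version of Weiss's formula \cite{W} with exponent $\beta\leq1$ \cite[Lemma 2.2]{R}, the passage from weak to strong convergence \cite[Lemma 2.8]{R}, and the use of the divergence of $\int_0 dr/(r|\log r|)$ to reach monotonicity of the height at points of full density \cite[Lemmas 3.2--3.4]{R}. For Lipschitz solutions, the identification of the limit of the Weiss energy with the density of the phase is in \cite{KW}. Everything we need from these arguments is proved below.

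\subsection{Organization of the paper}
The first stage occupies Section~\ref{sec holder}. The second stage and the proof of Theorem~\ref{thm main} are in Section~\ref{sec lip}.

\subsection{Notation and conventions}
We write $B_r=B_r(0)$, $\omega_n=|B_1|$, $B^\pm=B_1\cap\{\pm x_n>0\}$ and $x_n^\pm=\max\{\pm x_n,0\}$. The letter $C$ stands for constants that depend only on $n$. A radius $r$ is \emph{admissible} at $z$ if $B_r(z)\subset\subset\Om$.

We call $(u,\chi)$ a \emph{stationary pair} if $u\in H^1_\loc$ is continuous, nonnegative and harmonic in $\{u>0\}$, $\chi\in L^\infty$ is nonnegative, and \eqref{eq stat} holds. For $r,\lambda>0$, this class is preserved by the rescaling
\begin{equation}\label{eq scaling}
 (u,\chi)\longmapsto\Bigl(\frac{u(z+r\,\cdot)}{\lambda},\ \frac{r^2}{\lambda^2}\,\chi(z+r\,\cdot)\Bigr).
\end{equation}

\section{Improvement of the H\"older exponent}\label{sec holder}

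The goal of this section is to show that $u$ grows almost linearly away from its zeros.

\begin{theorem}\label{thm growth}
Under the hypotheses of Theorem~\ref{thm main}, if $u(z)=0$ and $0<\beta<1$, then $u(x)=O(|x-z|^\beta)$ as $x\to z$.
\end{theorem}

\subsection{Basic identities and Weiss's formula}
Let $(u,\chi)$ be a stationary pair. The function $u$ is subharmonic, because it satisfies the sub-mean value inequality on small spheres about every point. For $\eta\in\Lip_c(\Om)$ and $\varepsilon>0$, the function $\eta(u-\varepsilon)^+$ has compact support in $\{u>0\}$. Testing $\Delta u=0$ with it and letting $\varepsilon\downarrow0$ gives
\begin{equation}\label{eq outer}
 \int\eta|\nabla u|^2=-\int u\nabla u\cdot\nabla\eta,
\end{equation}
since $\nabla u=0$ a.e.\ on $\{u=0\}$. Replacing $\eta$ by $\eta^2$ yields Caccioppoli's inequality $\int\eta^2|\nabla u|^2\leq4\int u^2|\nabla\eta|^2$.

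Fix a center $z\in\Om$, not necessarily a zero of $u$, and an exponent $0<\beta\leq1$. For admissible $r$, set
\begin{align*}
 H_\beta(r)&=r^{1-n-2\beta}\int_{\partial B_r(z)}u^2,&
 E_\beta(r)&=r^{1-n-2\beta}\int_{\partial B_r(z)}\bigl((x-z)\cdot\nabla u-\beta u\bigr)^2,\\
 V_\beta(r)&=r^{2-n-2\beta}\int_{B_r(z)}\chi,&
 W_\beta(r)&=r^{2-n-2\beta}\int_{B_r(z)}(|\nabla u|^2+\chi)-\beta H_\beta(r).
\end{align*}

\begin{lemma}[Weiss's formula]\label{lem weiss}
The functions $H_\beta$ and $W_\beta$ are locally absolutely continuous, and for a.e.\ admissible $r$,
\begin{gather}
 \tfrac12rH_\beta'=W_\beta-V_\beta,\qquad (W_\beta-V_\beta)^2\leq H_\beta E_\beta,\label{eq H}\\
 rW_\beta'=2E_\beta+2(1-\beta)V_\beta\geq0.\label{eq W}
\end{gather}
\end{lemma}

\begin{proof}
Absolute continuity follows from $u\in H^1_\loc$. Take $z=0$ and abbreviate
\[
 p=x\cdot\nabla u,\qquad \langle f\rangle=r^{1-n-2\beta}\int_{\partial B_r}f,\qquad D=r^{2-n-2\beta}\int_{B_r}|\nabla u|^2.
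\]
Let $\eta$ tend to $\one_{B_r}$ through radial cutoffs, both in \eqref{eq outer} and in \eqref{eq stat} with $T=\eta x$. For a.e.\ $r$ we obtain
\[
 D=\langle up\rangle,\qquad r^2\langle|\nabla u|^2+\chi\rangle=(n-2)D+nV_\beta+2\langle p^2\rangle.
\]
Differentiation in polar coordinates and the first identity give
\[
 \tfrac12rH_\beta'=\langle u(p-\beta u)\rangle=D-\beta H_\beta=W_\beta-V_\beta,
\]
and Cauchy--Schwarz completes \eqref{eq H}. Using both identities,
\[
 r(D+V_\beta)'=(2-n-2\beta)(D+V_\beta)+r^2\langle|\nabla u|^2+\chi\rangle
 =2\langle p(p-\beta u)\rangle+2(1-\beta)V_\beta.
\]
Subtracting $\beta rH_\beta'=2\langle\beta u(p-\beta u)\rangle$ proves \eqref{eq W}.
\end{proof}

\subsection{Blow-up at the critical exponent}
The next lemma will supply the contradiction in the proof of Theorem~\ref{thm growth}.

\begin{lemma}\label{lem liouville}
Let $0<\gamma<1$, and let $v\in H^1_\loc(\R^n)$ be nonnegative and harmonic outside a nonempty closed set $Z$. If $(x-\zeta)\cdot\nabla v=\gamma v$ a.e.\ for each $\zeta\in Z$, then $v=0$.
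\end{lemma}

\begin{proof}
Translate so that $0\in Z$. Then $v$ is $\gamma$-homogeneous, and by subtraction $\zeta\cdot\nabla v=0$ for all $\zeta\in Z$. Hence $v$ is invariant along the linear span $L$ of $Z$. If $L=\R^n$, then $\gamma v=x\cdot\nabla v=0$. Otherwise $v$ is a function of $x'\in L^\perp\cong\R^m$, $m\geq1$, and is harmonic for $x'\neq0$. So is its average over the orthogonal group $O(m)$, which has the form $c|x'|^\gamma$. Since
\[
 \Delta|x'|^\gamma=\gamma(\gamma+m-2)|x'|^{\gamma-2}\neq0,
\]
we have $c=0$. As $v\geq0$, this means $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm growth}]
By \eqref{eq scaling} with $\lambda=r$, we may assume that $z=0$ and $B_1\subset\subset\Om$. Put
\[
 d(x)=\dist\bigl(x,\{u=0\}\cap\overline{B_1}\bigr)\quad(x\in\R^n),\qquad q(x)=\frac{d(x)}{1-|x|}\quad(x\in B_1).
\]
Let $\gamma$ be the supremum of the exponents $\beta\in(0,1)$ for which $u/q^\beta$ is bounded on $P=B_1\cap\{u>0\}$. H\"older continuity and $d\leq q$ give $\gamma\geq\alpha$. Since $u$ is bounded on $B_1$, the quotient $u/q^\beta$ is bounded for every $\beta\in(0,\gamma)$. As $q(x)\leq2|x|$ in $B_{1/2}$, it suffices to show that $\gamma=1$. Suppose that $\gamma<1$.

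\medskip
\noindent\emph{Step 1: Choice of centers and scales.}
Take exponents $0<\sigma_k<\gamma<\tau_k<1$ tending to $\gamma$. For fixed $k$, the quantity
\[
 \sup_P\frac{u}{q^{\tau_k}+\delta q^{\sigma_k}}
\]
is finite for $\delta>0$ and tends to infinity as $\delta\downarrow0$. Choose $\delta$ for which it is at least $2k$, and a point $x_k\in P$ where the quotient is at least half its supremum. With $q_k=q(x_k)$, we then have
\begin{equation}\label{eq peak}
 u(x_k)\geq kq_k^{\tau_k},\qquad
 \frac{u}{u(x_k)}\leq2\max\Bigl\{\Bigl(\frac q{q_k}\Bigr)^{\sigma_k},\Bigl(\frac q{q_k}\Bigr)^{\tau_k}\Bigr\}\quad\text{in }B_1.
\end{equation}
Let $r_k=d(x_k)$. Because $u$ is bounded, the first inequality shows that $q_k\to0$, and then that $r_k\leq q_k\leq u(x_k)/k$ for large $k$. Define
\[
 v_k(x)=\frac{u(x_k+r_kx)}{u(x_k)}\quad(|x|<1/q_k),\qquad d_k(x)=\frac{d(x_k+r_kx)}{r_k}\quad(x\in\R^n).
\]
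By \eqref{eq scaling}, $v_k$ belongs to a stationary pair whose phase is at most $k^{-2}$.

\medskip
\noindent\emph{Step 2: The limit.}
Each $d_k$ is $1$-Lipschitz, equals $1$ at the origin, and vanishes somewhere on $\partial B_1$. Along a subsequence, $d_k\to d_\infty$ locally uniformly, and $Z=\{d_\infty=0\}$ is a nonempty closed set that omits the origin. Since
\[
 \frac{q(x_k+r_kx)}{q_k}\leq\frac{d_k(x)}{1-q_k|x|},
\]
\eqref{eq peak} gives $v_k\leq2d_\infty^\gamma+o(1)$ locally uniformly. By Caccioppoli's inequality, a further subsequence converges to some $v\geq0$, weakly in $H^1_\loc(\R^n)$ and strongly in $L^2_\loc(\R^n)$. Near any compact subset of $\R^n\setminus Z$, the functions $v_k$ are eventually positive, hence harmonic. So $v$ is harmonic outside $Z$, the convergence is locally uniform there, and $v(0)=1$. Moreover,
\begin{equation}\label{eq global}
 v(x)\leq2d_\infty(x)^\gamma\leq2|x-\zeta|^\gamma\quad\text{a.e., for each }\zeta\in Z.
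\end{equation}

\medskip
\noindent\emph{Step 3: Homogeneity.}
Fix $\zeta\in Z$. Apply Lemma~\ref{lem weiss} to $v_k$ with center $\zeta$ and $\beta=\gamma$, and regard all quantities as functions of $t=\log r$. For $0\leq\varphi\in C_c^\infty(\R)$ and large $k$, \eqref{eq H} and \eqref{eq W} give
\[
 \int\Bigl(\tfrac12H_\gamma^{v_k}\varphi''-V_\gamma^{v_k}\varphi'\Bigr)dt=-\int W_\gamma^{v_k}\varphi'\,dt\geq2\int E_\gamma^{v_k}\varphi\,dt.
\]
Here $H_\gamma^{v_k}\to H_\gamma^v$ and $V_\gamma^{v_k}\to0$ in $L^1_\loc(\R)$. The right side is the square of a weighted $L^2$ norm of $(x-\zeta)\cdot\nabla v_k-\gamma v_k$, so it is weakly lower semicontinuous. Therefore
\[
 \frac{d^2}{dt^2}H_\gamma^v\geq4E_\gamma^v\geq0\quad\text{in the sense of distributions on }\R.
\]
Thus $H_\gamma^v$ is convex on $\R$. It is bounded by \eqref{eq global}, hence constant, and so $E_\gamma^v=0$. This says that $(x-\zeta)\cdot\nabla v=\gamma v$ a.e. Since $\zeta\in Z$ was arbitrary, Lemma~\ref{lem liouville} gives $v=0$, contradicting $v(0)=1$.
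\end{proof}

\begin{corollary}\label{cor W}
Under the hypotheses of Theorem~\ref{thm main}, if the center $z$ is a zero of $u$, then $W_1(r)\geq0$ for all admissible $r$.
\end{corollary}

\begin{proof}
Let $\beta<1$. Theorem~\ref{thm growth}, with an exponent larger than $\beta$, gives $H_\beta(s)\to0$ as $s\downarrow0$. By \eqref{eq W}, $W_\beta(r)\geq W_\beta(s)\geq-\beta H_\beta(s)$ for $s<r$. Hence $W_\beta(r)\geq0$, and we let $\beta\uparrow1$.
\end{proof}

\section{The Lipschitz estimate}\label{sec lip}

From now on $(u,\chi)$ is as in Theorem~\ref{thm main}. We take $\beta=1$ and drop the subscript. In particular $0\leq V\leq\omega_n$. The following lemma will identify the blow-ups at a zero that is touched by a ball of positivity. It does not involve stationarity.

\begin{lemma}\label{lem wedge}
Let $v\in H^1(B_1)$ satisfy $v\geq0$, $\Delta v\geq0$ and $x\cdot\nabla v=v$. If $v$ is harmonic in $B^+$, then $v=ax_n^++bx_n^-$ for some $a,b\geq0$.
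\end{lemma}

\begin{proof}
Let $\mu$ be the measure $\Delta v$, and let $\eta\in C_c^\infty(B_1)$ be a nonnegative function of $r=|x|$. Then $\Delta(x_n\eta)=x_nr^{-n-1}(r^{n+1}\eta')'$. Since $v$ is one-homogeneous, polar coordinates show that $\int_{B^\pm}v\,\Delta(x_n\eta)$ is a multiple of $\int_0^1(r^{n+1}\eta')'\,dr=0$. Testing $\Delta v=\mu$ with the Lipschitz functions $x_n^\pm\eta$ and applying Green's formula in $B^\pm$, we obtain
\[
 \int_{B^\pm}|x_n|\eta\,d\mu=-\int_{B^\pm}\nabla v\cdot\nabla(|x_n|\eta)=\int_{\{x_n=0\}}v\eta.
\]
The right side is the same for both signs, and the left side vanishes for the sign $+$. Since $v$ and $\mu$ are nonnegative, $v$ has zero trace on $\{x_n=0\}$ and is harmonic in $B^-$ as well. The odd reflection of $v$ from either half-ball is then harmonic in $B_1$ and one-homogeneous. Hence it is linear, and so a multiple of $x_n$.
\end{proof}

\begin{lemma}[Large height is monotone]\label{lem mono}
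There is $A=A(n)>0$ with the following property. Let the center $z\in\Om$ be a zero of $u$ lying on the boundary of a ball contained in $\{u>0\}$. If $H\geq A$ on some interval $(0,r_0]$, then $H$ is nondecreasing on the whole interval of admissible radii.
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty(B_1)$ with $\int_{\{x_n=0\}}\psi=1$, and set $A=\omega_n\|\partial_n\psi\|_{L^1}$. We may assume that $z=0$ and that the ball is centered on the positive $x_n$-axis. By Corollary~\ref{cor W} and \eqref{eq W}, the limit $W(0+)\geq0$ exists, and
\begin{equation}\label{eq finite}
 2\int_0^{r_0}E(r)\,\frac{dr}r=W(r_0)-W(0+)<\infty.
\end{equation}

\medskip
\noindent\emph{Step 1: $V(r)\to\omega_n$ as $r\downarrow0$.}
Given radii $r_k\downarrow0$ in $(0,r_0]$, let $v_k(x)=u(r_kx)/\bigl(r_k\sqrt{H(r_k)}\bigr)$. By \eqref{eq scaling}, the corresponding phases satisfy $0\leq\chi_k\leq1/A$. From the definitions of $H$, $W$ and $E$,
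\[
 \int_{\partial B_1}v_k^2=1,\qquad
 \int_{B_1}|\nabla v_k|^2\leq1+\frac{W(r_0)}A,\qquad
 \int_{B_1}(x\cdot\nabla v_k-v_k)^2\leq\frac1A\int_0^{r_k}E(r)\,\frac{dr}r\to0.
\]
Along a subsequence, $v_k\to v$ weakly in $H^1(B_1)$, strongly in $L^2(B_1)$ and $L^2(\partial B_1)$, and almost everywhere. The rescaled balls of positivity exhaust $\{x_n>0\}$, so $v$ satisfies the hypotheses of Lemma~\ref{lem wedge}. As $\int_{\partial B_1}x_n^2=\omega_n$, we find
\[
 v=ax_n^++bx_n^-,\qquad a^2+b^2=2/\omega_n.
\]
Both $v_k$ and this explicit function $v$ satisfy \eqref{eq outer}, whose right side passes to the limit. Hence $\int\eta|\nabla v_k|^2\to\int\eta|\nabla v|^2$ for every cutoff $\eta$, and the convergence is strong in $H^1_\loc(B_1)$. Now \eqref{eq stat} for $v_k$, with $T=\psi e_n$, gives
\[
 \int\chi_k\partial_n\psi=\int\bigl(2\partial_nv_k\nabla v_k\cdot\nabla\psi-|\nabla v_k|^2\partial_n\psi\bigr)
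 \longrightarrow\int(\partial_nv)^2\partial_n\psi=b^2-a^2.
\]
By the choice of $A$, we get $|b^2-a^2|\leq1/\omega_n<a^2+b^2$. Thus $a$ and $b$ are both positive, and $v>0$ a.e. Almost everywhere convergence and hypothesis (ii) yield
\begin{equation}\label{eq full}
 \omega_n\geq V(r_k)\geq|B_1\cap\{v_k>0\}|\longrightarrow\omega_n.
\end{equation}
Every sequence $r_k\downarrow0$ has such a subsequence, so $V(0+)=\omega_n$.

\medskip
\noindent\emph{Step 2: $W(0+)=\omega_n$.}
Since $W\geq0$, \eqref{eq H} gives $rH'\geq-2\omega_n$, and so $H(r)\leq\ell(r):=H(r_0)+2\omega_n\log(r_0/r)$ for $r\leq r_0$. By the inequality in \eqref{eq H} and by \eqref{eq finite},
\[
 \int_0^{r_0}(W-V)^2\,\frac{dr}{r\ell(r)}\leq\int_0^{r_0}E\,\frac{dr}r<\infty,
 \qquad\text{whereas}\qquad\int_0^{r_0}\frac{dr}{r\ell(r)}=\infty.
\]
The limit $W(0+)-\omega_n$ of $W-V$ must therefore vanish.

It follows that $W(r)\geq\omega_n\geq V(r)$ at every admissible radius, and $H'\geq0$ by \eqref{eq H}.
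\end{proof}

It remains to observe that the gradient at a point is controlled by the height at the nearest zero, at every smaller scale.

\begin{proof}[Proof of Theorem~\ref{thm main}]
By \eqref{eq scaling} with $\lambda=r=R$, we may take $x_0=0$ and $R=1$. Put $M=\|u\|_{L^\infty(B_2)}$. Since $u\in H^1_\loc$ and $\nabla u=0$ a.e.\ on $\{u=0\}$, it is enough to bound $|\nabla u(y)|$ for $y\in B_1$ with $u(y)>0$. If $u$ has no zero in $B_{1/4}(y)$, it is harmonic there and $|\nabla u(y)|\leq CM$.

Otherwise let $z$ be a zero nearest to $y$, and let $\rho=|y-z|<1/4$. We center $H$ at $z$; the radius $1/2$ is admissible. Poisson's formula for the positive harmonic function $u$ in $B_\rho(y)$ gives
\[
 |\nabla u(y)|\leq\frac n\rho\,u(y),\qquad u(x)\geq2^{1-n}\,\frac{\rho-|x-y|}{\rho}\,u(y)\quad\text{for }x\in B_\rho(y).
\]
For $0<r\leq\rho$, let $x$ be the point of the segment from $z$ to $y$ with $|x-z|=r/2$. The two inequalities give $|\nabla u(y)|\leq Cu(x)/r$. Being subharmonic, $u$ lies below its Poisson integral in $B_r(z)$, so $u(x)\leq Cr^{1-n}\int_{\partial B_r(z)}u\leq Cr\sqrt{H(r)}$. Hence
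\[
 |\nabla u(y)|^2\leq CH(r)\qquad\text{for all }0<r\leq\rho.
\]
If $H(r)<A$ for one such $r$, then $|\nabla u(y)|^2\leq CA$. If not, Lemma~\ref{lem mono} applies, and
\[
 |\nabla u(y)|^2\leq CH(\rho)\leq CH(1/2)\leq CM^2.
\]
This proves \eqref{eq main}, and with it the local Lipschitz continuity of $u$.
\end{proof}

\end{document}
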